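\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\highlight[1]{\par\bigskip\noindent\textbf{\sffamily #1}.}
\newcommand\V{\mathsf{V}}
\newcommand\W{\mathsf{W}}
\newcommand\D{\mathsf{D}}
\newcommand\J{\mathsf{J}}
\newcommand\R{\mathsf{R}}
\newcommand\DS{\mathsf{DS}}
\newcommand\As{\mathcal{A}}
\newcommand\Bs{\mathcal{B}}
\newcommand\Cs{\mathcal{C}}
\newcommand\Es{\mathcal{E}}
\newcommand\Js{\mathcal{J}}
\newcommand\Ns{\mathcal{N}}
\newcommand\Ps{\mathcal{P}}
\newcommand\Qs{\mathcal{Q}}
\newcommand\Ts{\mathcal{T}}
\newcommand\Sat{\mathrm{Sat}}
\newcommand\run{\mathrm{run}}
\newcommand\ma{\mathtt{a}}
\newcommand\mb{\mathtt{b}}
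\newcommand\mc{\mathtt{c}}
\newcommand\mg{\mathtt{g}}

\title{Transfer Theorems for the Separation Problem\\ Beyond the Successor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place and Zeitoun proved that adding the successor to a logic on words
preserves the decidability of separation. In algebraic terms,
$(\V*\D)$-separation reduces to $\V$-separation for every non-trivial variety
$\V$ of ordered monoids. We ask which varieties $\W$ can take the place
of~$\D$, that is, which predicates may be added to an arbitrary class.

We extend the transfer theorem to all predicates of dot-depth one, and we show
that it fails at every higher level. Both results come from a criterion on the
size of the strongly connected automata of $\W$. If these automata are
arbitrarily large and can be listed, and if $\W$ omits some finite monoid, then
there is a variety $\V$ with decidable separation for which even
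$(\V*\W)$-membership is undecidable. For the subvarieties of $\DS$ the
criterion is exact: each instance of $(\V*\W)$-separation is determined by
finitely many instances of $\V$-separation if and only if the strongly
connected automata of $\W$ have bounded size over each alphabet.
\end{abstract}

\section{Introduction}

The \emph{separation problem} for a class of languages takes two regular
languages as input, and asks whether some member of the class contains the
first one and avoids the second one. When the inputs are complements of each
other, one gets the \emph{membership problem}. An attractive feature of
separation is that an algorithm for one class can sometimes be turned into an
algorithm for a richer class, with no knowledge of how the first algorithm
works.

The transfer theorem of Place and Zeitoun~\cite{PZ15} is a result of this kind.
It reduces $(\V*\D)$-separation to $\V$-separation, for every non-trivial
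variety $\V$ of ordered monoids. For the usual fragments of first-order logic,
passing from $\V$ to $\V*\D$ amounts to adding the successor relation.

\highlight{Motivation} The semidirect product $\V*\W$ has a similar meaning for
any variety $\W$. For each language $K$ of $\W$, it provides a predicate that
selects the positions whose preceding prefix belongs to $K$, and a test for
the whole word being in $K$. The predicates given by $\D$ are very weak, as
they only inspect a bounded number of letters. One would like a transfer
theorem for piecewise testable predicates, for predicates of a given dot-depth,
or for all first-order or group predicates. Our goal is to find out how far the
theorem extends.

\highlight{State of the Art} For varieties closed under complement, the case
$\W=\D$ goes back to Steinberg's theorem on pointlike sets~\cite{Ste01}. The
result of~\cite{PZ15} was later extended to covering and to infinite
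words~\cite{PZ20}. Costa, Nogueira and Teixeira~\cite{CNT15,CNT16} obtained
analogues for reducibility, again with $\W=\D$. Two other enrichments are known
to behave well. One may take a locally finite $\W$ with computable free objects
(see~\cite{ACT10}), and one may add modular predicates once the successor is
present, as shown by Place, Ramanathan and Weil~\cite{PRW19}. None of these
results covers piecewise testable predicates.

On the negative side, semidirect products do not preserve the decidability of
membership~\cite{Rho99,AS03}, even for $\W=\D$~\cite{Aui10}. These statements
only require the factors to have decidable membership. As the case of $\D$
shows, they do not exclude a transfer theorem for separation.

\highlight{Contributions} We call a variety \emph{narrow} if, over each
alphabet, the strongly connected components of its automata have bounded size.
We call it \emph{wide} if, over some alphabet, its monoids act on arbitrarily
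large strongly connected automata. Our results are the following.
\begin{enumerate}
\item We prove a transfer theorem for narrow varieties. It is effective for
  the varieties $\J$ and $\R$, among others. Together with~\cite{PZ15}, this
  handles all predicates of dot-depth one.
\item We prove that no wide variety admits a transfer theorem, unless it
  contains all finite monoids. This applies to dot-depth two and above, to
  first-order and two-variable first-order predicates, and to group predicates.
\item Every subvariety of $\DS$ is narrow or wide. We therefore get a dichotomy
  for this family, which includes all varieties of groups, of commutative
  monoids and of completely regular monoids, and all subvarieties of
  $\mathsf{DA}$.
\end{enumerate}

Our algorithm is modeled on the computation of $\R$-pointlike sets by Almeida,
Costa and Zeitoun~\cite{ACZ08}, and it uses the link between subwords and
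partially ordered automata found by Brzozowski and Fich~\cite{BF80}. The
negative result borrows two general ideas. Encoding an undecidable set in the
generators of a variety is a known technique (see~\cite{AS03,Aui10}). Monoids
that lie outside a variety, although their submonoids with few generators lie
inside, are standard in work on the finite basis problem~\cite{Vol01}.

\highlight{Organization of the Paper} Section~\ref{sec:prelim} fixes the
terminology and Section~\ref{sec:overview} states the results.
Sections~\ref{sec:tools1} and~\ref{sec:narrow} deal with narrow varieties.
Sections~\ref{sec:tools2} and~\ref{sec:wide}, which can be read independently
of the previous two, deal with wide varieties.

\section{Preliminaries}\label{sec:prelim}

\highlight{Varieties} All varieties consist of finite algebras, and we
identify a variety with the class of languages that it recognizes. The letter
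$\V$ always denotes a non-trivial variety of ordered monoids, with upward
closed accepting sets. The letter $\W$ denotes a variety of unordered monoids
or semigroups. In the second case, languages consist of nonempty words. We say
that $\W$ is \emph{proper} if it omits some finite monoid. A language $L$ is
\emph{$\V$-separable} from $L'$ if some $K\in\V$ satisfies $L\subseteq K$ and
$K\cap L'=\emptyset$.

We write $\J$ and $\R$ for the varieties of $\mathcal J$-trivial and
$\mathcal R$-trivial monoids, and $\D$ for that of semigroups whose idempotents
are right zeros. The variety $\DS$ consists of the monoids whose regular
$\mathcal J$-classes are subsemigroups. We have $\J\subseteq\R\subseteq\DS$, and
$\DS$ is proper. We need one standard property of $\DS$,
see~\cite[Section~8.1]{Alm95}.

\begin{fact}\label{f:ds}
Let $\gamma:B^*\to T$ be a surjective morphism with $T\in\DS$. If $w$ contains
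every letter of $B$, then the idempotent power $\gamma(w)^\omega$ lies in the
minimal ideal of $T$.
\end{fact}

Recall that if $e$ is an idempotent of the minimal ideal of a finite monoid
$T$, then $eT$ is a minimal right ideal and $eTe$ is a group.

\highlight{Automata, Runs} Unless stated otherwise, an automaton over $A$ is
finite, deterministic and complete, and has no initial or final states. It is a
\emph{$\W$-automaton} if its transition monoid (its transition semigroup, when
$\W$ is a variety of semigroups) belongs to $\W$. An \emph{edge} is a pair
$(q,a)$ made of a state and a letter. We write $\run_q(w)$ for the sequence of
edges used when reading $w$ from $q$, viewed as a word over the alphabet of
edges.

A \emph{component} is a strongly connected component, and a \emph{bridge} is an
edge between two distinct components. A component is a \emph{bottom} component
if no bridge leaves it. An automaton is \emph{partially ordered} if its
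components are singletons.

\highlight{The Semidirect Product} We only use $\V*\W$ through the wreath
product principle~\cite{Str85,PW02}: its languages are the finite unions of
sets
\[
\{w\mid q\cdot w=q'\text{ and }\run_q(w)\in K\},
\]
where $q,q'$ are states of a $\W$-automaton and $K\in\V$. By taking a product,
one can use the same automaton and the same $q$ throughout a union. The
operation $*$ is associative, and $\V*\W$ is a variety of ordered monoids when
$\W$ is a variety of monoids.

A variety of monoids is \emph{order-computable} if its free monoid on each
finite alphabet is finite and computable. For such a $\W$, it suffices to use
the Cayley automaton of this monoid. Then $L$ is $(\V*\W)$-separable from $L'$
if and only if, for each state, the runs of $L$ ending there are $\V$-separable
from the runs of $L'$ ending there.

\section{Overview of the Main Results}\label{sec:overview}

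A variety of monoids $\W$ is \emph{narrow} if, for each alphabet $A$, the
components of the $\W$-automata over $A$ have bounded size. A variety $\W$ of
monoids or semigroups is \emph{wide} if, over some fixed alphabet, there are
arbitrarily large strongly connected automata whose transition \emph{monoids}
belong to $\W$. It is \emph{effectively wide} if an algorithm lists such
automata of unbounded size. Note that $\D$ is not wide, since it contains no
non-trivial monoid.

\begin{fact}\label{f:alt}
A variety of monoids $\W\subseteq\DS$ is narrow if and only if it is not wide.
\end{fact}

\begin{proof}
A wide variety is clearly not narrow. Conversely, consider the component of a
state $q$ in a $\W$-automaton with transition morphism $\gamma$. Let $B$ be the
set of labels of its inner edges, and let $w$ label a loop at $q$ using all
these edges. By Fact~\ref{f:ds}, $e=\gamma(w)^\omega$ lies in the minimal ideal
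of $T=\gamma(B^*)$. Hence $q\cdot B^*=q\cdot eT$ is strongly connected, and it
equals the component. Thus every component is a complete strongly connected
$\W$-automaton over a subalphabet.
\end{proof}

We say that $\W\subseteq\DS$ is \emph{effectively narrow} if, from $A$, one can
compute a finite list of all strongly connected $\W$-automata over $A$, up to
isomorphism. For $\J$ and $\R$, the list only contains the one-state automaton.

\begin{theorem}[Transfer]\label{t:transfer}
Let $\W=\W_1*\cdots*\W_n$, where each $\W_i$ is a variety of monoids which is
either order-computable, or effectively narrow with
$\J\subseteq\W_i\subseteq\DS$. Then, for every $\V$, both $(\V*\W)$-separation
and $(\V*\W*\D)$-separation are Turing reducible to $\V$-separation.
\end{theorem}

The case $n=0$ is the theorem of~\cite{PZ15}, which we use in the proof. To
describe the limits of such statements, we need a notion that disregards
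computability. Say that $\W$ \emph{has finite reductions} if, for all regular
$L,L'$, there are finitely many instances of the separation problem whose
answers for $\V$ determine whether $L$ is $(\V*\W)$-separable from $L'$. Neither
the instances nor the way their answers are combined may depend on $\V$.

\begin{theorem}[No transfer]\label{t:wide}
Let $\W$ be proper and wide. Then $\W$ does not have finite reductions. If $\W$
is effectively wide, then there is a variety $\V$, closed under complement,
such that $\V$-separation is decidable and $(\V*\W)$-membership is undecidable.
\end{theorem}

\begin{theorem}[Dichotomy]\label{t:dicho}
Every narrow variety has finite reductions. A variety of monoids
$\W\subseteq\DS$ has finite reductions if and only if it is narrow.
\end{theorem}

Let us say that $\W$ \emph{preserves separation} if $(\V*\W)$-separation is
decidable whenever $\V$-separation is.

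\begin{corollary}\label{c:main}
\leavevmode
\begin{enumerate}
\item Level $n\geq1$ of the dot-depth hierarchy preserves separation if and
  only if $n=1$. The same holds in the Straubing--Th\'erien hierarchy.
\item The variety $\R$ preserves separation. No proper variety containing the
  $\mathcal L$-trivial monoids does. This excludes $\mathsf{DA}$ and the
  variety of aperiodic monoids.
\item A variety of groups with decidable membership preserves separation if and
  only if it has finite exponent.
\end{enumerate}
\end{corollary}

\begin{proof}
The first levels of the two hierarchies are $\J*\D$ and $\J$~\cite{Str85}.
Theorem~\ref{t:transfer} applies to them and to $\R$. Now consider the automaton
on $\{0,\dots,k\}$ in which one letter maps $i$ to $\min(i+1,k)$ and another
maps every state to $0$. It is strongly connected, and its transition monoid is
$\mathcal L$-trivial. So every variety containing the $\mathcal L$-trivial
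monoids is effectively wide. The levels $n\geq2$ contain these monoids and are
aperiodic, hence proper. This proves the first two items.

A variety of groups of infinite exponent contains arbitrarily large cyclic
groups. It is effectively wide if its membership is decidable. For a finite
exponent, the order of a finite group is bounded by a computable function of
its number of generators~\cite{VZ96}. A decidable variety of finite exponent is
therefore order-computable.
\end{proof}

\section{Tools for Narrow Varieties: Profinite Words, Bridges}\label{sec:tools1}

\subsection{Profinite Words}

We write $\widehat{A^*}$ for the free profinite monoid on $A$, and
$\overline L$ for the closure of a language $L$ in it, see~\cite{Alm95}.
Morphisms, runs and the set of letters of a word extend continuously to
profinite words. Write $u\leq_\V v$ if $\varphi(u)\leq\varphi(v)$ for every
morphism $\varphi$ into a member of $\V$. This preorder is closed, compatible
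with products, and preserved by morphisms between free monoids, including
erasing ones. The following consequence of compactness is
standard~\cite{Alm99}.

\begin{fact}\label{f:compact}
$L$ is not $\V$-separable from $L'$ if and only if $u\leq_\V v$ for some
$u\in\overline L$ and $v\in\overline{L'}$.
\end{fact}

We say that $u,v\in\widehat{A^*}$ are \emph{related from $q$}, in a given
automaton, if
\[
q\cdot u=q\cdot v\quad\text{and}\quad\run_q(u)\leq_\V\run_q(v).
\]
By the wreath product principle, $u\leq_{\V*\W}v$ holds if and only if $u,v$ are
related from every state of every $\W$-automaton. Moreover, $L$ is
$(\V*\W)$-separable from $L'$ if and only if, for some state $q$ of some
$\W$-automaton, no $u\in\overline L$ and $v\in\overline{L'}$ are related
from~$q$.

\subsection{Bridges}

A run uses each bridge at most once. This makes bridges visible to every
non-trivial variety.

\begin{lemma}\label{l:bridge}
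Two profinite words are related from $q$ if and only if they factor as
\[
u=u_0a_1u_1\cdots a_nu_n,\qquad v=v_0a_1v_1\cdots a_nv_n,
\]
where both runs read $a_i$ along the same bridge, and $u_i,v_i$ are read inside
one component and are related from their common starting state.
\end{lemma}

\begin{proof}
The condition is sufficient because $\leq_\V$ is compatible with products.
Suppose that $u,v$ are related. Some member of $\V$ has an element $s\neq1$, so
that $s\not\leq1$ or $1\not\leq s$. Consider the morphisms sending one bridge
to $s$ and all other edges to $1$. They show that one of the two runs uses all
the bridges of the other. The runs have the same endpoints, and a run never
returns to a component that it has left. Hence they use exactly the same
bridges. Cut $u$ and $v$ at these bridges. Erasing all edges but those inside a
given component shows that $u_i,v_i$ are related.
\end{proof}

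\section{Narrow Varieties}\label{sec:narrow}

\subsection{Finite Reductions}

We first prove that a narrow variety $\W$ has finite reductions. The rest of
Theorem~\ref{t:dicho} then follows from Fact~\ref{f:alt} and
Theorem~\ref{t:wide}.

Let $\alpha:A^*\to M$ recognize both $L$ and $L'$, and let $k$ bound the size of
the components of $\W$-automata over $A$. Consider a partial automaton over $A$
with states in $\{1,\dots,k\}$, two states $q,q'$ of it, and $s,t\in M$. For
each of these finitely many choices, we ask whether
\[
\{\run_q(w)\mid q\cdot w=q',\ \alpha(w)=s\}
\quad\text{is $\V$-separable from}\quad
\{\run_q(w)\mid q\cdot w=q',\ \alpha(w)=t\}.
\]
By Fact~\ref{f:compact}, the answers determine the possible values
$(\alpha(u_i),\alpha(v_i))$ in Lemma~\ref{l:bridge}, in every component of every
$\W$-automaton. So they determine, for every state of every $\W$-automaton,
whether some $u\in\overline L$ and $v\in\overline{L'}$ are related from it. Hence
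they determine whether $L$ is $(\V*\W)$-separable from $L'$.

\subsection{The Algorithm}

We turn to Theorem~\ref{t:transfer}. By associativity, the factors can be
removed one at a time, from right to left. The factor $\D$ is handled
by~\cite{PZ15}, and order-computable factors were handled in
Section~\ref{sec:prelim}. We may therefore assume that
$\J\subseteq\W\subseteq\DS$ and that $\W$ is effectively narrow.

Let $\eta:A^*\to N$ be the product of the transition morphisms of all strongly
connected $\W$-automata over $A$, with $N=\eta(A^*)$. The Cayley automaton
$\Ns$ of $N$ is a computable $\W$-automaton. Choose a surjective morphism
$\alpha:A^*\to M$ that recognizes $L$ and $L'$ and through which $\eta$ factors.
Then $M$ acts on $N$ on the right.

For $n\in N$ and $B\subseteq A$, let $P(n,B)$ be the set of pairs
$(\alpha(u),\alpha(v))$ such that $u,v\in\widehat{B^*}$ are related from $n$ in
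$\Ns$. By Fact~\ref{f:compact}, $(s,t)\in P(n,B)$ if and only if
$n\cdot s=n\cdot t$ and $\run_n(\alpha^{-1}(s)\cap B^*)$ is not $\V$-separable
from $\run_n(\alpha^{-1}(t)\cap B^*)$. These are the only questions that we ask
about $\V$.

Let $\Sat$ be the least subset of $N\times M\times M\times2^A$ that obeys the
following rules.
\begin{enumerate}
\item It contains $(n,1,1,\emptyset)$ and $(n,\alpha(a),\alpha(a),\{a\})$ for
  all $n\in N$ and $a\in A$.
\item If it contains $(n,s,t,B)$ and $(n\cdot s,s',t',B')$, then it contains
  $(n,ss',tt',B\cup B')$.
\item If it contains $(n,s,t,B)$ with $n\cdot s=n$, and if $(s',t')\in P(n,B)$,
  then it contains $(n,s^\omega s',t^\omega t',B)$.
\end{enumerate}
This set is computable from the sets $P(n,B)$. In view of
Fact~\ref{f:compact}, the next proposition completes the proof of
Theorem~\ref{t:transfer}.

\begin{proposition}\label{p:sat}
For $s,t\in M$, there are profinite words $u\leq_{\V*\W}v$ with $\alpha(u)=s$
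and $\alpha(v)=t$ if and only if $(1,s,t,B)\in\Sat$ for some $B$.
\end{proposition}

\subsection{From the Algorithm to Inseparability}

We write $\leq$ for $\leq_{\V*\W}$. We show by induction that every
$(n,s,t,B)\in\Sat$ has \emph{witnesses}: profinite words $u,v$, both with set of
letters $B$, such that $\alpha(u)=s$, $\alpha(v)=t$, $n\cdot u=n\cdot v$, and
\[
zu\leq zv\qquad\text{for all }z\in\widehat{A^*}\text{ with }\eta(z)=n.
\]
For $n=1$ and $z$ empty, this gives one direction of Proposition~\ref{p:sat}.

Rule~1 is clear. For Rule~2, use $zuu'\leq zvu'\leq zvv'$. For Rule~3, let $u,v$
be witnesses for $(n,s,t,B)$, and let $u',v'\in\widehat{B^*}$ be related from
$n$ in $\Ns$, with images $s',t'$. We check that $u^\omega u'$ and $v^\omega v'$
are witnesses. Let $\eta(z)=n$. Since $n\cdot v=n$, we get $zu^j\leq zv^j$ for
all $j$. Hence $zu^\omega u'\leq yu'$, where $y=zv^\omega$ satisfies
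$\eta(y)=n$. It remains to prove that $yu'\leq yv'$.

Take a $\W$-automaton with transition morphism $\gamma$, and a state $q$. By
Fact~\ref{f:ds}, $e=\gamma(v^\omega)$ lies in the minimal ideal of
$T=\gamma(B^*)$. Let the letters of $B$ act on $eT$ by right multiplication, and
let the other letters act trivially. This is a strongly connected
$\W$-automaton, so its transition morphism factors through $\eta$. In this
automaton, $y$ sends $e$ to an element $g$ of the group $eTe$.

Suppose that $w,w'\in B^*$ satisfy $n\cdot w=n\cdot w'$. Then
$\eta(yw)=\eta(yw')$, whence $g\gamma(w)=g\gamma(w')$. Multiplying by $g^{-1}$
gives $e\gamma(w)=e\gamma(w')$, and so $q\cdot yw=q\cdot yw'$. Therefore, on
words over $B$, the run from $q\cdot y$ is the image of the run from $n$ in
$\Ns$ under a fixed map on states. It follows that $u',v'$ are related from
$q\cdot y$, and that $yu',yv'$ are related from $q$.

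\subsection{From Inseparability to the Algorithm}

Write $u\sqsubseteq_n v$ if $u,v$ are related from $(p,n)$ in $\Ps\times\Ns$, for
every state $p$ of every partially ordered automaton $\Ps$. Such words have the
same letters, since $\Ps$ can record the set of letters read.

\begin{lemma}\label{l:cut}
\leavevmode
\begin{enumerate}
\item[(a)] If $u\leq_{\V*\W}v$, then $u\sqsubseteq_1v$.
\item[(b)] If $u_1au_2\sqsubseteq_nv_1av_2$ and the letter $a$ occurs neither in
  $u_1$ nor in $v_1$, then $u_1\sqsubseteq_nv_1$ and
  $u_2\sqsubseteq_{n\cdot u_1a}v_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Ps$ have $k$ states. Let $\Js$ be the automaton whose state after
reading $w$ is the set of scattered subwords of $w$ of length at most $k$. It is
partially ordered and its transition monoid is in $\J$. So $u,v$ are related in
$\Js\times\Ns$, from the state of the empty word. By Lemma~\ref{l:bridge}, they
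use the same non-loop edges of $\Js$.

We claim that if a letter $b$ changes the state $p\cdot w$ of $\Ps$, then it
changes the state of $\Js$ after $w$. Let $a_1,\dots,a_j$, with $j<k$, be the
letters that changed the state of $\Ps$ along $w$. Their positions form the
leftmost embedding of $a_1\cdots a_j$ in $w$, and $b$ does not occur after them.
So $a_1\cdots a_jb$ is a subword of $wb$ and not of $w$, which proves the claim.

Consequently, the state of $\Ps$ is the same function of the state of $\Js$
along $u$ and along $v$. Applying this function to the runs shows that $u,v$ are
related from $(p,1)$ in $\Ps\times\Ns$.

(b) Given $\Ps$ and $p$, consider two partially ordered automata. The first one
follows $\Ps$ until it reads $a$, and then enters a sink. The second one waits
for $a$, and then follows $\Ps$ from $p$. In their products with $\Ns$, the first
$a$ is read along a bridge. Lemma~\ref{l:bridge} gives the two assertions.
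\end{proof}

To finish the proof of Proposition~\ref{p:sat}, we show that $u\sqsubseteq_nv$
implies $(n,\alpha(u),\alpha(v),B)\in\Sat$, where $B$ is the set of letters of
$u$. We argue by induction on $|B|$. If $B$ is empty, use Rule~1.

Otherwise, let $a$ be the letter whose first occurrence in $u$ comes last. Cut
both words at their first $a$, as $u=u_1au_2$ and $v=v_1av_2$. The set of letters
of $u_1$ is $B\setminus\{a\}$. By Lemma~\ref{l:cut}(b), the induction hypothesis
and Rules~1 and~2, we get $(n,\alpha(u_1a),\alpha(v_1a),B)\in\Sat$. Repeat this
on $u_2,v_2$, as long as the remaining suffixes contain all letters of $B$.

If the process stops, we apply the induction hypothesis to the remaining
suffixes and conclude by Rule~2. If it does not, two of the pairs of prefixes
that were cut off have the same image in $M\times M$. This gives factorizations
$u=xyu'$ and $v=x'y'v'$ with $\alpha(xy)=\alpha(x)$ and
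$\alpha(x'y')=\alpha(x')$. Put $n'=n\cdot x=n\cdot xy$. By Rule~2, $\Sat$
contains $(n,\alpha(x),\alpha(x'),B)$ and $(n',\alpha(y),\alpha(y'),B)$. Moreover
$u'\sqsubseteq_{n'}v'$, so $(\alpha(u'),\alpha(v'))\in P(n',B)$. Rules~3 and~2
yield
\[
(n,\alpha(u),\alpha(v),B)=
\bigl(n,\alpha(xy^\omega u'),\alpha(x'y'^\omega v'),B\bigr)\in\Sat.
\]

\section{Tools for Wide Varieties: Counting Automata}\label{sec:tools2}

From now on, all words are finite.

\subsection{Counting Automata}

A \emph{counting automaton} is a partial deterministic automaton whose edges
carry integer weights. The weight of a run is the sum of the weights of its
edges. For $r\geq1$, write $u\equiv_rv$ if $u$ and $v$ induce the same partial
map on states, and have the same weight modulo $r$ from every state where this
map is defined. This is a congruence of finite index. Part~(b) below is in
essence Delgado's computation for Abelian groups~\cite{Del98}.

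\begin{lemma}\label{l:count}
Let $\Cs$ be a counting automaton over an alphabet $E$.
\begin{enumerate}
\item[(a)] Given an alphabet $B$, one can compute a counting automaton $\Cs^B$
  over $B$ such that, for all $r$, we have $u\equiv_rv$ in $\Cs^B$ if and only
  if $\theta(u)\equiv_r\theta(v)$ in $\Cs$ for all morphisms
  $\theta:B^*\to E^*$.
\item[(b)] Given regular $L,L'\subseteq E^*$, one can decide whether for every
  $r$ there are $u\in L$ and $v\in L'$ with $u\equiv_rv$.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{weight vector} of a word lists its weights from all states where it
can be read. Fix a regular language and a partial map $f$. The weight vectors
of the words of the language that induce $f$ form an effectively semilinear
set. This follows from Parikh's theorem, applied to runs in the Cayley automaton
of the transition monoid.

(a) Fix the partial maps induced by the words $\theta(b)$, for $b\in B$. There
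are finitely many choices. The tuples of weight vectors of such families of
words form an effectively semilinear set. So we can find finitely many
morphisms whose tuples generate the same additive group as the whole set.

The chosen partial maps determine whether $\theta(u)$ and $\theta(v)$ induce the
same map. If they do, the difference of their weight vectors is a
$\mathbb Z$-linear function of the tuple. Hence it suffices to test the finitely
many morphisms that we found. Each of them turns $\C s$ into a counting automaton
over $B$, and we let $\Cs^B$ be the disjoint union of these automata.

(b) It suffices to consider $r=j!$. By the pigeonhole principle, the property
holds if and only if, for some $f$, a linear set of weight vectors of $L$ meets
a linear set of weight vectors of $L'$ modulo every $r$. Let $x,x'$ be their
base points, and let $G\subseteq\mathbb Z^n$ be the group generated by all their
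periods. The condition reads $x-x'\in G+r\mathbb Z^n$ for all $r$. It is
equivalent to $x-x'\in G$, which is decidable.
\end{proof}

\subsection{The Checking Automaton}

Fix a proper wide variety $\W$. We extract one object from each hypothesis.

As $\W$ is proper, there is a regular language $H\subseteq Y^+$ such that, for
every $\W$-automaton over $Y$, some $h_1\in H$ and $h_0\in Y^+\setminus H$ act
identically on it. Indeed, otherwise $\W$ would recognize all regular
languages.

As $\W$ is wide, there are an alphabet $Z$, disjoint from $Y$, and strongly
connected automata $\Qs_1,\Qs_2,\dots$ over $Z$, with transition monoids in $\W$,
such that $\Qs_k$ has more than $2k$ states. We denote its set of states by
$Q_k$. Replacing $\Qs_{k+1}$ by a bottom component of $\Qs_k\times\Qs_{k+1}$, we
may assume that $\Qs_{k+1}$ maps homomorphically onto $\Qs_k$. This sequence is
computable when $\W$ is effectively wide. After adding a letter that acts
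trivially, we identify $Z$ with a cyclic group of order at least two.

Let
\[
A=Y\cup Z\cup\{\ma,\mb,\mc\}\cup\{\mg_t\mid t\in Z\},
\]
where the letters $\ma,\mb,\mc,\mg_t$ are new. Letters outside $Z$ act trivially
on $\Qs_k$. Letters outside $Y$ are called \emph{markers}. An occurrence of a
marker is \emph{lit} if the maximal factor over $Y$ just before it belongs
to~$H$. We define three automata over $A$, each extending the previous one.
\begin{itemize}
\item $\Ts$ is a complete automaton for $H$, which every marker sends back to
  its initial state. It detects lit markers. Put $m=|\Ts|!$.
\item $\Es$ adds a counter of lit $\ma$'s, which saturates at $2m$, and a
  \emph{mode} $x\in\{0,1\}$. On reading $\mc$, the mode becomes $1$ if the
  counter equals $2m$ and $0$ otherwise, and the counter is reset. An edge has
  weight $1$ if it reads a lit $\mb$ in mode $1$, and weight $0$ otherwise. This
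  automaton is complete. Put $d=|\Es|!$.
\item $\Cs$ adds a counter of lit $\mb$'s and, for each $t\in Z$, a counter of
  lit $\mg_t$'s. These counters range from $0$ to $2d$, and an overflow is
  undefined. A letter $z\in Z$ can be read in mode $x$ only if the counter of
  $\mg_{z+x}$ equals $2d$ and the counters of all other $\mg_t$ equal $d$.
  Reading $z$ resets the counters of $\mb$ and of all $\mg_t$. The weights are
  those of $\Es$.
\end{itemize}
Informally, the letters $\mg_t$ spell a \emph{guess} of the next letter of $Z$.
The guess must be correct in mode $0$, and off by one in mode $1$. For a prime
$p>|\Cs|$, let $L_p$ be the set of nonempty words that $\Cs$ can read with a
weight divisible by $p$. Here we start in the initial state of $\Ts$, in mode $0$
and with empty counters.

Finally, let $\Cs_k$ be the following counting automaton over $Q_k\times A$. Its
states are the pairs $(q,s)$, with $q\in Q_k$ and $s$ a state of $\Cs$. The
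letter $(q,a)$ sends $(q,s)$ to $(q\cdot a,s\cdot a)$, with the weight given by
$\Cs$. It is undefined on states whose first component is not $q$. We call $q$
the \emph{tag} of this letter. Let $M_{k,r}$ be the quotient of
$(Q_k\times A)^*$ by the congruence $\equiv_r$ of $\Cs_k$.

\begin{fact}\label{f:order}
Every element of a subgroup of $M_{k,r}$ has order dividing $r\cdot|\Cs|!$.
\end{fact}

\begin{proof}
The image of the partial map induced by a nonempty word has at most $|\Cs|$
states. A group element permutes its image, so its $|\Cs|!$-th power $h$ induces
an idempotent partial map. Then $h^{r+1}=h$.
\end{proof}

\section{Wide Varieties}\label{sec:wide}

Let $\Pi$ be a set of pairs $(t,p)$, with $t\geq1$ and $p>|\Cs|$ prime. We define
$\V_\Pi$ as the variety generated by the following monoids, ordered by equality:
\begin{itemize}
\item the six-element Brandt monoid $B_2^1$, which is aperiodic;
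\item for all $k,r\geq1$, the submonoids of $M_{k,r}$ generated by at most $k$
  elements;
\item the monoids $M_{t,p}$, for $(t,p)\in\Pi$.
\end{itemize}

\begin{proposition}\label{p:dec}
The languages of $\V_\Pi$ over an alphabet of size $n$ depend only on
$\Pi_n=\{(t,p)\in\Pi\mid t\leq n\}$. If the sequence $(\Qs_k)$ is computable, and
if $\Pi_n$ is finite and computable from $n$, then $\V_\Pi$-separation is
decidable.
\end{proposition}

\begin{proposition}\label{p:mem}
For a prime $p>|\Cs|$, we have $L_p\in\V_\Pi*\W$ if and only if $p$ occurs in a
pair of~$\Pi$.
\end{proposition}

Theorem~\ref{t:wide} follows from these two statements. Fix a prime $p>|\Cs|$.
Finitely many instances of separation involve alphabets of size at most $n$,
for some $n$. They have the same answers for $\V_\emptyset$ and for
$\V_{\{(n+1,p)\}}$. However, only the second variety, once enriched by $\W$,
separates $L_p$ from its complement. So $\W$ does not have finite reductions.

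Now let $\W$ be effectively wide, and let $p_i$ be the $i$-th prime above
$|\Cs|$. Let $\Pi$ consist of the pairs $(i+j,p_i)$ such that the $i$-th Turing
machine halts on the empty input in exactly $j$ steps. Then $\V_\Pi$-separation
is decidable, and $L_{p_i}\in\V_\Pi*\W$ if and only if the $i$-th machine halts.

\subsection{Separation for the Variety $\V_\Pi$}

We prove Proposition~\ref{p:dec}. Let $B$ be an alphabet of size $n$, and let
$t>n$. The class of a word in $M_{t,r}$ is determined by two data: the class in
$M_{n,r}$ of its projection to $Q_n\times A$, and the partial map that it induces
on $Q_t$. The latter is the identity, the empty map, or a map defined at a
single point. Such maps form a Brandt monoid, which divides a direct power of
$B_2^1$.

Hence the value of a morphism $B^*\to M_{t,r}$ is determined by the values of
morphisms into $B_2^1$ and of one morphism into $M_{n,r}$. The image of the last
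one has at most $n$ generators. Over $B$, we can therefore discard all generators
of $\V_\Pi$ that come from some $M_{t,r}$ with $t>n$. This proves the first
assertion.

For $k\leq n$, the morphisms from $B^*$ into $k$-generated submonoids of
$M_{k,r}$ are induced by the compositions
$B^*\to\{1,\dots,k\}^*\to(Q_k\times A)^*$. By two applications of
Lemma~\ref{l:count}(a), they jointly define the congruence $\equiv_r$ of the
counting automaton $(\Cs_k^{\{1,\dots,k\}})^B$. The other remaining generators
form a finite computable list of finite monoids. We describe the morphisms into
them by automata with zero weights.

Take the disjoint union of all these automata. A language over $B$ belongs to
$\V_\Pi$ if and only if it is a union of $\equiv_r$-classes of this automaton,
for some $r$. We conclude by Lemma~\ref{l:count}(b).

\subsection{Membership of the Languages $L_p$}

We prove Proposition~\ref{p:mem}. If $(t,p)\in\Pi$, then $M_{t,p}$ tells from the
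run of a word in $\Qs_t$ whether it lies in $L_p$. So $L_p\in\V_\Pi*\W$.

Suppose now that $p$ does not occur in $\Pi$ and that $L_p\in\V_\Pi*\W$. Then
there are a $\W$-automaton $\As$, a state $a_0$, and finitely many morphisms into
generators of $\V_\Pi$, such that membership of $w$ in $L_p$ depends only on
$a_0\cdot w$ and on the images of $\run_{a_0}(w)$. We construct two words that
contradict this.

Call one of the morphisms \emph{small} if its target is a $k$-generated submonoid
of some $M_{k,r}$. It is then induced by a \emph{substitution} $\theta$, which
sends each edge of $\As$ to a concatenation of words taken from a fixed list of
$k$ words over $Q_k\times A$. We call these $k$ words the \emph{atoms} of
$\theta$. The automata $\Ts$ and $\Es$ read images under $\theta$ by ignoring the
tags.

Let $\Phi$ be the product of all our morphisms, where each small one is composed
with $M_{k,r}\to M_{k,1}$, which forgets the weights. By Fact~\ref{f:order},
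there is an integer $R$, prime to $p$, which is a multiple of the order of every
group element in the image of $\Phi$.

\highlight{Hiding Numbers} Choose $h_1\in H$ and $h_0\notin H$ acting identically
on $\As$. Choose $\omega\geq1$ such that every $\omega$-th power of a word acts
idempotently on $\As$. For a marker $\mu$ and $j\geq0$, put
\[
[\mu,j]=(h_0\mu)^\omega\,\bigl(h_1\mu\,(h_0\mu)^{\omega-1}\bigr)^j.
\]
This word contains exactly $j$ lit markers. Its action on $\As$ does not depend
on $j$, and its run from a given state has the form $yy'^{\,j}$, with $y,y'$
independent of $j$. The choice of $m$ and $d$ gives the following.

\begin{fact}\label{f:hide}
Fix a state of $\As$ and a substitution $\theta$. The images of the runs of
$[\mu,m]$ and $[\mu,2m]$ act identically on $\Ts$. The images of the runs of
$[\mu,d]$ and $[\mu,2d]$ act identically on $\Es$.
\end{fact}

A \emph{cell} of mode $x$ is a word
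\[
\Bigl(\prod_{t\in Z}[\mg_t,d_t]\Bigr)\,[\mb,j]\,z,
\]
where $z\in Z$, $0\leq j\leq2d$, $d_{z+x}=2d$, and $d_t=d$ for $t\neq z+x$. The
product is taken in a fixed order. We call it the \emph{guess} of the cell, and
note that it depends only on $z+x$. A \emph{block} of mode $x$ is the word
$[\ma,(1+x)m]\,\mc$ followed by cells of mode $x$. Let $X$ be the monoid
generated by the blocks. The automaton $\Cs$ can read every word of $X$ from its
initial state. The weight is the sum of the numbers $j$ over the cells of
mode~$1$.

For $\zeta\in Z^*$, let $\langle\zeta\rangle_x$ be obtained by replacing each
letter $z$ by the cell of mode $x$ with $j=2d$ that ends in $z$.

\highlight{A Balanced Tour} Let $\Bs$ be the automaton over $A$ that runs $\As$
and, for each substitution $\theta$, runs a copy of $\Es$ on the image of the run
of $\As$. By Fact~\ref{f:hide}, $\langle z\rangle_0$ and $\langle z\rangle_1$ act
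identically on $\Bs$. This defines an action of $Z$ on the states of $\Bs$, and
on its transition monoid by right multiplication.

For the second action, let $\zeta\in Z^*$ lead from the identity to a bottom
component. The uniform random walk on this component has a positive rational
stationary distribution. Scale it to integers $\pi(f)$, and take $\pi(f)$ copies
of each edge $(f,z)$. The resulting multigraph is Eulerian. Let $\tau\in Z^+$
label an Eulerian circuit based at the element reached by $\zeta$. Projecting
this circuit to $\Bs$, we obtain the next fact.

\begin{fact}\label{f:tour}
For every state $\beta$ of $\Bs$, the word $\tau$ labels a closed walk at
$\beta\cdot\zeta$. This walk leaves each state equally often by each letter
of~$Z$.
\end{fact}

\highlight{The Two Words} Choose $w_0\in X$ such that $a_1=a_0\cdot w_0$ lies in
a bottom component for the action of $X$ on $\As$. For $x\in\{0,1\}$, put
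\[
K_x=[\ma,(1+x)m]\,\mc\;\langle\zeta\,\tau^{2d+1}\rangle_x\;w_1,
\]
where $w_1\in X$ is chosen so that $K_x$ labels a loop at $a_1$. The same $w_1$
works for both values of $x$, because $\As$ does not distinguish the modes.
Obtain $K_x^-$ from $K_x$ by replacing $[\mb,2d]$ by $[\mb,d]$ in the first cell
of the first copy of $\tau$. This deletes the last $d$ repeated factors of
$[\mb,2d]$.

For a loop $w$ at $a_1$, we abbreviate $\theta(\run_{a_1}(w))$ to $\theta(w)$,
and similarly for $\Phi$. By Fact~\ref{f:hide}, $\theta(K_x^-)$ is obtained from
$\theta(K_x)$ by deleting a factor that labels a loop of $\Es$, whatever the
starting state. The deleted factor is the same word for both values of $x$.

\begin{lemma}\label{l:key}
Let $\theta$ be one of the substitutions, with values in $(Q_k\times A)^*$. Let
$s_0,s_1$ be states of $\Cs_k$ with the same $\Ts$-component, such that
$\theta(K_x)$ can be read from $s_x$ for $x=0,1$. Then the deleted factor has the
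same weight in the two runs.
\end{lemma}

We postpone its proof to Section~\ref{sec:key} and first derive the
contradiction. The words of $X$ that label loops at $a_1$ form a monoid. Choose
$e$ in this monoid such that $\Phi(e)$ is an idempotent of the minimal ideal of
its image. Put
\[
G_x=(eK_xe)^R,\qquad G_x^-=(eK_x^-e)^R,\qquad
u=e\,G_0^-\,G_1,\qquad v=e\,G_0\,G_1^-.
\]
The elements $\Phi(eK_xe)$ and $\Phi(eK_x^-e)$ lie in a group with identity
$\Phi(e)$. By the choice of $R$, all the words just defined have image $\Phi(e)$.

It remains to compare weights under each substitution $\theta$. Suppose that
$\theta(e)$ leads from some state of $\Cs_k$ to a state $s$. Then $\theta(G_x)$
and $\theta(G_x^-)$ label loops at $s$. Let $\Delta_x$ be the difference of their
weights. Weights depend only on the run in $\Es$, so $\Delta_x$ is the total
weight of the $R$ deleted factors. By Fact~\ref{f:hide}, $\theta(K_0)$ and
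$\theta(K_1)$ act identically on $\Ts$. Hence the $i$-th copy of $K_0$ and the
$i$-th copy of $K_1$ are entered in the same state of $\Ts$. Lemma~\ref{l:key}
gives $\Delta_0=\Delta_1$, so that $\theta(u)$ and $\theta(v)$ have the same
weight.

Thus $u$ and $v$ are loops at $a_1$ whose runs have the same image under each of
our morphisms. In $\Cs$ itself, only the deletions in mode $1$ count. So the
weight of $w_0u$ exceeds that of $w_0v$ by $Rd$, which is prime to $p$. Choose
$w_2\in X$ such that $w_0uw_2\in L_p$. Then $w_0vw_2\notin L_p$, a contradiction.

\subsection{Proof of Lemma~\ref{l:key}}\label{sec:key}

By Fact~\ref{f:tour}, all copies of $\langle\tau\rangle_x$ in $K_x$ start in the
same state of $\As$, which does not depend on $x$. Let $T_x$ be the image under
$\theta$ of the run of one copy. The run from $s_x$ reads $T_x^{2d+1}$. It starts
this factor in a state whose $\Es$-component $\ell_x$ is fixed by $T_x$, again by
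Fact~\ref{f:tour}. By Fact~\ref{f:hide}, $\ell_0$ and $\ell_1$ have the same
$\Ts$-component, and $T_0$ and $T_1$ act identically on $\Es$.

Let us compare $\langle\tau\rangle_0$ and $\langle\tau\rangle_1$. Corresponding
cells start in the same pair of states of $\As$ and $\Ts$. They differ only in
their guesses, and all guesses have the same effect on such pairs. From a given
pair, each letter $z$ is chosen equally often, so each guess occurs equally
often in the two modes. This yields the following property.
\begin{itemize}
\item[$(*)$] The words $T_0$ and $T_1$ use the same atoms. Each tagged letter
  has the same number of occurrences in both, and the same number of lit
  occurrences.
\end{itemize}
We now distinguish three cases.

\highlight{The letter $\mc$ occurs in $T_0$} A first $\mc$ resets $\Ts$ and the
counter of $\ma$'s, and a second one then determines the mode. So $T_0^2$ acts
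as a constant on $\Es$, and $\ell_0=\ell_0\cdot T_0^2=\ell_1\cdot T_0^2=\ell_1$.
The deleted factor is read from the same state of $\Es$ in both runs, and has the
same weight.

\highlight{No $\mc$ occurs, and $\ell_0,\ell_1$ have the same mode} The mode does
not change along $T_0$ or $T_1$. The deleted factor is read in the same mode and
from the same state of $\Ts$ in both runs. Again it has the same weight.

\highlight{No $\mc$ occurs, and $\ell_0,\ell_1$ have different modes} Let $y_x$ be
the mode of $\ell_x$, so that $\{y_0,y_1\}=\{0,1\}$. We claim that no letter of
$Z$ occurs in $T_x$. Suppose otherwise, and let $n(q,z)$ be the number of
occurrences of $(q,z)$ in $T_x$. By $(*)$, it does not depend on $x$.

View $T_x$ as a cyclic word, and cut it after each letter of $Z$. Each piece,
together with the letter of $Z$ before it, is a factor of $T_x^2$. So it passes
the test of $\Cs$ in mode $y_x$. All letters of a piece carry the same tag, since
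letters outside $Z$ act trivially on $\Qs_k$. Hence the number of lit
occurrences of $(q,\mg_t)$ in $T_x$ is
\[
d\sum_{z\in Z}n(q,z)+d\cdot n(q,t-y_x).
\]
By $(*)$, we get $n(q,t)=n(q,t-1)$ for all $q$ and $t$. In other words, if $T_x$
leaves a state of $\Qs_k$ by one letter of $Z$, then it leaves it by all of them.
Now $T_x$ is a closed path and $\Qs_k$ is strongly connected. It follows that
every $q\in Q_k$ is the tag of some piece.

Each atom used in $T_x$ is empty or is a path in $\Qs_k$. There are at most $k$
atoms and more than $2k$ states. So some state $q$ is neither the origin nor the
end of a nonempty atom used in $T_x$. Take a piece of $T_0$ with tag $q$. No
boundary between atoms falls between the letter of $Z$ that precedes this piece
and the letter $z\in Z$ that ends it. Both letters therefore lie in a single
atom.

The first of these two letters resets $\Ts$ and the counters of all $\mg_t$. So
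the atom alone determines the values of these counters when $z$ is read, and it
passes the test at $z$ in at most one mode. By $(*)$, the atom also occurs in
$T_1$. Hence $y_0=y_1$. This contradiction proves the claim.

Consequently, the counter of lit $\mb$'s is never reset along $T_x^{2d+1}$. It
does not overflow, and all copies of $T_x$ start in the same state of $\Ts$. So
$T_x$ contains no lit $\mb$, and the deleted factor has weight $0$ in both runs.
This completes the proof of Lemma~\ref{l:key}, and that of
Theorem~\ref{t:wide}.\qed

\section{Conclusion}

The transfer theorem for the successor extends to all predicates of dot-depth
one, and to no higher level. Within $\DS$, a variety $\W$ has finite reductions
exactly when its strongly connected automata have bounded size over each
alphabet. The negative half of this statement holds for all proper wide
varieties. The varieties $\V$ that witness it are built for the purpose, so it
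says nothing against the decidability of a particular enriched logic.

We fall short of a classification of all varieties in two respects. First,
outside $\DS$ there are varieties that are neither narrow nor wide, such as that
of aperiodic monoids with commuting idempotents. We do not know whether this one
preserves separation. Second, our finite reductions are only proved effective
under the hypotheses of Theorem~\ref{t:transfer}. We leave open which
computability assumptions are needed for an arbitrary narrow variety.

\begin{thebibliography}{99}\small

\bibitem{Alm95} J.~Almeida. \emph{Finite Semigroups and Universal Algebra}.
World Scientific, 1995.

\bibitem{Alm99} J.~Almeida. Some algorithmic problems for pseudovarieties.
\emph{Publ. Math. Debrecen} 54, 1999.

\bibitem{ACT10} J.~Almeida, J.~C.~Costa and M.~L.~Teixeira. Semidirect product
with an order-computable pseudovariety and tameness. \emph{Semigroup Forum} 81,
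2010.

\bibitem{ACZ08} J.~Almeida, J.~C.~Costa and M.~Zeitoun. Pointlike sets with
respect to $\R$ and $\J$. \emph{J. Pure Appl. Algebra} 212, 2008.

\bibitem{Aui10} K.~Auinger. On the decidability of membership in the global of a
monoid pseudovariety. \emph{Internat. J. Algebra Comput.} 20, 2010.

\bibitem{AS03} K.~Auinger and B.~Steinberg. On the extension problem for partial
permutations. \emph{Proc. Amer. Math. Soc.} 131, 2003.

\bibitem{BF80} J.~A.~Brzozowski and F.~E.~Fich. Languages of
$\mathcal R$-trivial monoids. \emph{J. Comput. System Sci.} 20, 1980.

\bibitem{CNT15} J.~C.~Costa, C.~Nogueira and M.~L.~Teixeira. Pointlike
reducibility of pseudovarieties of the form $\V*\D$. arXiv:1509.04088, 2015.

\bibitem{CNT16} J.~C.~Costa, C.~Nogueira and M.~L.~Teixeira. On
$\kappa$-reducibility of pseudovarieties of the form $\V*\D$. arXiv:1602.03020,
2016.

\bibitem{Del98} M.~Delgado. Abelian pointlikes of a monoid. \emph{Semigroup
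Forum} 56, 1998.

\bibitem{PW02} J.-\'E.~Pin and P.~Weil. The wreath product principle for ordered
semigroups. \emph{Comm. Algebra} 30, 2002.

\bibitem{PRW19} T.~Place, V.~Ramanathan and P.~Weil. Covering and separation for
logical fragments with modular predicates. \emph{Log. Methods Comput. Sci.}
15(2), 2019.

\bibitem{PZ15} T.~Place and M.~Zeitoun. A transfer theorem for the separation
problem. arXiv:1501.00569, 2015.

\bibitem{PZ20} T.~Place and M.~Zeitoun. Adding successor: a transfer theorem for
separation and covering. \emph{ACM Trans. Comput. Log.} 21(2), 2020.

\bibitem{Rho99} J.~Rhodes. Undecidability, automata, and pseudovarieties of
finite semigroups. \emph{Internat. J. Algebra Comput.} 9, 1999.

\bibitem{Ste01} B.~Steinberg. A delay theorem for pointlikes. \emph{Semigroup
Forum} 63, 2001.

\bibitem{Str85} H.~Straubing. Finite semigroup varieties of the form $\V*\D$.
\emph{J. Pure Appl. Algebra} 36, 1985.

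\bibitem{VZ96} M.~Vaughan-Lee and E.~I.~Zelmanov. Upper bounds in the restricted
Burnside problem~II. \emph{Internat. J. Algebra Comput.} 6, 1996.

\bibitem{Vol01} M.~V.~Volkov. The finite basis problem for finite semigroups.
\emph{Sci. Math. Jpn.} 53, 2001.

\end{thebibliography}

\end{document}
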